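\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the exponential decay of correlations for generic birational maps of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vigny's theorem on the exponential mixing of $C^\alpha$-observables ($0<\alpha\leq 2$) by generic birational maps of $\P^k$, with the original exponents in both the generic and the regular case. All the estimates are made on finite iterates of the map, before passing to the Green currents.
\end{abstract}

\section{Introduction}

Consider a birational map $f$ of $\P^k$ of algebraic degree $d\geq 2$. Let $\delta$ be the degree of $f^{-1}$ and let $I^\pm$ be the indeterminacy set of $f^{\pm1}$. For $k=2$, Bedford and Diller \cite{BD} found a summability condition under which the Green currents $T^+$ and $T^-$ of $f$ and $f^{-1}$ can be intersected. De Th\'elin and Vigny \cite{DV1} extended this to maps with $\dim I^+=k-s-1$ and $\dim I^-=s-1$, where $1\leq s\leq k-1$. The maps satisfying their condition are called \emph{generic}, and their Green measure $\mu=(T^+)^s\wedge (T^-)^{k-s}$ is an invariant probability measure of maximal entropy. Among them are the \emph{regular} birational maps of Dinh and Sibony \cite{DS1}, and in particular H\'enon maps. Our purpose is to give a simpler proof of the following result.

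\begin{theorem}[Vigny \cite{V}]\label{main}
Let $f$ be a generic birational map of $\P^k$ and let $0<\alpha\leq 2$. There is a constant $C_\alpha$ such that, for all $\varphi,\psi\in C^\alpha(\P^k)$ and $N\geq0$,
\[
\big|\mu(\varphi\circ f^N\cdot\psi)-\mu(\varphi)\mu(\psi)\big|\leq C_\alpha\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}\,d^{-\frac{\alpha sN}{4k}}.
\]
When $f$ is regular, the same holds with $d^{-\frac{\alpha sN}{2k}}$ in place of $d^{-\frac{\alpha sN}{4k}}$.
\end{theorem}

Exponential mixing had been obtained by Dinh for H\'enon maps \cite{Di}, and by Dinh and Sibony for maps of large topological degree \cite{DS2} and for automorphisms of compact K\"ahler manifolds \cite{DS4}. Correlations of higher order were treated later by Bianchi and Dinh for H\'enon maps \cite{BiDi}, and by De Th\'elin and Vigny for generic birational maps \cite{DV2}. The latter article adapts the strategy of \cite{V}, and we know of no other proof of Theorem \ref{main}.

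Let us recall that strategy. Following Dinh, one writes $N=n+m$ and reads the correlation as an integral over the diagonal $\Delta$ of $(\P^k)^2$. Vigny splits $[\Delta]$ into a smooth form and a term $dd^cV$ with $V$ negative. The smooth part is handled by a new construction of $\mu$ with a speed of convergence. The other part is integrated by parts, which produces sixteen terms, and the main ones are bounded by a Cauchy--Schwarz inequality. Both halves need Hartogs approximations, super-potentials and dynamical cut-off functions, because the singularities of $T^+$ and $T^-$ may accumulate on one another.

We keep Dinh's use of the diagonal, and two ideas of Vigny: the negative potential $V$, and the Cauchy--Schwarz argument of \cite[Lemma 4.2]{V}, a version of which is Step 2 of Section \ref{potentials}. The simplification comes from three changes.
\begin{itemize}
\item We prove the estimate for the measures $\mu_L=d^{-2sL}(f^L)^*\omega^s\wedge (f^{-L})^*\omega^{k-s}$, where $\omega$ is the Fubini--Study form, uniformly for large $L$. The form that we integrate by parts is then the pull-back of a smooth form by a single rational map, so its $dd^c$ has no singular part. Moreover, the singularities coming from $f$ and from $f^{-1}$ lie in disjoint compact sets. Cut-off functions and super-potentials are not needed.
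\item We compare the joint law of $(f^n,f^{-m})$ with a product measure that we do not identify. A law which is close to some product is close to the product of its marginals. This replaces the quantitative construction of $\mu$, that is, all of \cite[Section 3]{V}.
\item We treat $\varphi(x)\psi(y)$ as one function on $(\P^k)^2$, as in \cite{Di}. A single inequality then replaces the sixteen terms.
\end{itemize}
Section \ref{settings} recalls what we need about $\mu$; these facts are qualitative and involve no speed of convergence. Section \ref{potentials} contains the dynamical estimate, and Section \ref{decay} the proof of the theorem.

\section{Settings}\label{settings}

We put $r:=k-s$ and normalize $\omega$ by $\int\omega^k=1$. Functions are real valued, and positive means strongly positive. The mass of a positive $(p,p)$-current $T$ is $\|T\|=\int T\wedge\omega^{k-p}$. We write $A\otimes B$ for the form $A(x)\wedge B(y)$ on $(\P^k)^2$. The letter $C$ denotes constants that depend only on $f$.

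\medskip
\noindent\emph{Wedge products.} For an $\omega$-plurisubharmonic ($\omega$-psh) function $v$, let $\omega_v:=\omega+dd^cv$. Such a function is a decreasing limit of smooth $\omega$-psh functions \cite[Section 2.2]{DS3}. If $T$ is a positive closed current whose trace measure integrates $v$, then $\omega_v\wedge T:=\omega\wedge T+dd^c(vT)$ is positive and closed, with the same mass as $T$. We call a family $(v_0,\dots,v_k)$ of $\omega$-psh functions \emph{admissible} if, successively for $i=k,\dots,0$, the term of index $i$ in the sum
\[
\Ecal(v_0,\dots,v_k):=\sum_{i=0}^k\int v_i\;\omega^i\wedge\omega_{v_{i+1}}\wedge\dots\wedge\omega_{v_k}
\]
is finite. Otherwise we put $\Ecal:=-\infty$. This is the usual mixed Monge--Amp\`ere energy. The next lemma is well known (compare \cite[Section 4]{DS3}); we recall its elementary proof.

\begin{lemma}\label{energy}
The function $\Ecal$ is symmetric, non-decreasing in each variable, and continuous along decreasing sequences of families.
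\end{lemma}

\begin{proof}
On smooth families, $\Ecal$ is unchanged by the exchange of two consecutive variables, by Stokes' formula. It is non-decreasing in $v_0$, hence in every variable. In general, let $\Ecal'(v_0,\dots,v_k)$ be the infimum of $\Ecal(v'_0,\dots,v'_k)$ over the smooth $\omega$-psh functions $v'_i\geq v_i$. Then $\Ecal'$ has the three properties. The last one holds because, for $\eta>0$, a sequence decreasing to $v_i$ is eventually below $v_i'+\eta$, by Dini's lemma.

We check that $\Ecal=\Ecal'$ by descending induction on $i$. Suppose that this holds when $v_0,\dots,v_i$ are smooth, and let $v_i$ decrease through smooth functions to an arbitrary $\omega$-psh function. We may assume that the terms of index $>i$ are finite, and they do not move. The term of index $i$ converges by monotone convergence. The terms of index $<i$ stay bounded, and they converge to the corresponding terms of the limit family when that family is admissible. So the equality passes to the limit.
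\end{proof}

In particular, the integral
\begin{equation}\label{cont}
\int v_0\;\omega_{v_1}\wedge\dots\wedge\omega_{v_k}=\Ecal(v_0,v_1,\dots,v_k)-\Ecal(0,v_1,\dots,v_k)
\end{equation}
is continuous along sequences that decrease to an admissible family.

\medskip
\noindent\emph{Generic and regular maps.} Choose $\omega$-psh functions $u^\pm\leq0$ with $\omega_{u^+}=d^{-1}f^*\omega$ and $\omega_{u^-}=\delta^{-1}(f^{-1})^*\omega$. They are smooth outside $I^\pm$. The map $f$ is generic if $\dim I^+=r-1$, $\dim I^-=s-1$,
\begin{equation}\label{stable}
f^j(I^-)\cap I^+=f^{-j}(I^+)\cap I^-=\varnothing\qquad\text{for all } j\geq0,
\end{equation}
and if the series $\sum_j d^{-sj}\int_{f^j(I^-)}u^+\,f^*\omega^{s-1}$ and its analogue for $f^{-1}$ converge (see \cite[Definition 3.1.9]{DV1} and \cite[Section 1]{DV2}). In that case $d^s=\delta^r$, $\deg f^j=d^j$ and $\deg f^{-j}=\delta^j$. For $j\geq 0$, the functions
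\[
g_j^+:=\sum_{0\leq i<j}d^{-i}u^+\circ f^i,\qquad g_j^-:=\sum_{0\leq i<j}\delta^{-i}u^-\circ f^{-i}
\]
are $\omega$-psh and decrease with $j$. They are quasi-potentials of
\[
S_j^+:=d^{-j}(f^j)^*\omega=\omega+dd^cg_j^+,\qquad S_j^-:=\delta^{-j}(f^{-j})^*\omega=\omega+dd^cg_j^-.
\]
Note that $g_0^\pm=0$ and $S_0^\pm=\omega$. We use the convergence of the two series only through the theorem that defines $\mu$. It is proved in \cite[Theorems 3.2.8, 3.4.1, 3.4.13 and Corollary 3.4.11]{DV1}, where the products agree with the ones above by \cite[Section 4.4]{DS3}.

\begin{theorem}[De Th\'elin--Vigny]\label{measure}
The functions $g_j^\pm$ decrease to $\omega$-psh functions $g^\pm$. With $T^\pm:=\omega+dd^cg^\pm$, the product $\mu=(T^+)^s\wedge(T^-)^r$ is well defined and integrates $g^+$ and $g^-$. It is an invariant probability measure which does not charge proper analytic sets.
\end{theorem}

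So a family made of $g^+$ or $g^-$, followed by $s$ copies of $g^+$ and $r$ copies of $g^-$, is admissible. Let $-K$ be the smaller of the two energies. Since $g^\pm\leq g_j^\pm\leq0$, Lemma \ref{energy} shows that the following products are well defined and that
\begin{equation}\label{K}
\int -g_{j_0}^\pm\;S^+_{j_1}\wedge\dots\wedge S^+_{j_s}\wedge S^-_{j_{s+1}}\wedge\dots\wedge S^-_{j_k}\leq K\qquad\text{for all } j_0,\dots,j_k\geq0.
\end{equation}
Taking $v_0$ smooth in \eqref{cont}, we also get the weak convergence
\begin{equation}\label{limit}
\mu_L:=(S_L^+)^s\wedge(S_L^-)^r\longrightarrow\mu .
\end{equation}

If $f$ is regular, we will use the following part of \cite[Definition 1.1]{DS1}. There are compact sets $Z^\pm$ (the complements of the open sets called $V^\pm$ there) such that
\begin{equation}\label{regular}
Z^\pm\cap I^\pm=\varnothing,\qquad f^{\pm1}(Z^\pm)\subset Z^\pm,
\end{equation}
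and $Z^\pm$ contains the support of a smooth positive closed form $\Theta^\pm$ of mass $1$. The bidegree is $(r,r)$ for $\Theta^+$ and $(s,s)$ for $\Theta^-$.

\medskip
\noindent\emph{Finite iterates.} Let $I_L^\pm:=\bigcup_{0\leq j<L}f^{\mp j}(I^\pm)$.

\begin{lemma}\label{disjoint}
The sets $I^+_L$ and $I_L^-$ are algebraic and disjoint, and $f^{\pm j}$ and $g_j^\pm$ are smooth outside $I_L^\pm$ for $0\leq j\leq L$. A product of at most $s$ currents $S_j^+$ and at most $r$ currents $S_j^-$, with arbitrary indices, is a form with $L^1$ coefficients, equal almost everywhere to the pointwise product.
\end{lemma}

\begin{proof}
By \eqref{stable}, $f^{\mp1}$ is holomorphic near $I_L^\pm$. So these sets are algebraic, with $\dim I_L^+<r$ and $\dim I_L^-<s$. When $x\notin I^+$ and $y\notin I^-$, the relations $y=f(x)$ and $x=f^{-1}(y)$ are equivalent. With \eqref{stable}, this shows that a point whose orbit first meets $I^+$ at time $j$ lies in $f^{-j}(I^+)$. The same is true for $f^{-1}$, which gives the smoothness. It also shows that $f$ maps $f^{-i}(I^+)\cap f^j(I^-)$ into $f^{-(i-1)}(I^+)\cap f^{j+1}(I^-)$ for $i\geq1$. By induction on $i$, these intersections are empty.

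Take $L$ larger than all the indices in the product. A product of at most $s$ currents $S_j^+$ is positive and closed, of bidimension at least $(r,r)$. Hence it has no mass on $I_L^+$ \cite[Chapter III, \S2]{De}, and it is smooth elsewhere. The same goes for the $S_j^-$. In a mixed product, one of the two groups of factors is smooth near any given point.
\end{proof}

We end with two standard remarks.

(a) Let $F:X\dashrightarrow Y$ be a rational map between projective manifolds, dominant or not, and let $\gamma$ be a smooth form on $Y$. The pointwise pull-back $F^*\gamma$ has $L^1$ coefficients, and $dF^*\gamma=F^*d\gamma$ and $dd^cF^*\gamma=F^*dd^c\gamma$ as currents on all of $X$. Indeed, $F^*\gamma=(p_X)_*([\Gamma]\wedge p_Y^*\gamma)$, where $p_X,p_Y$ are the projections and $[\Gamma]$ is the closed current of integration on the graph of $F$.

(b) Let $A$ and $B$ be forms of complementary bidegrees on $\P^k$, with $L^1$ coefficients, smooth outside $I_L^+$ and $I_L^-$ respectively. When $\tau$ and $\tau'$ tend to the identity in the unitary group $\mathrm U(k+1)$, we have
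\begin{equation}\label{rotate}
\tau^*A\wedge\tau'^*B\longrightarrow A\wedge B\quad\text{in } L^1,
\end{equation}
since near each point one factor converges uniformly and the other in $L^1$. Fix smooth probability measures $\rho_\eps$ on $\mathrm U(k+1)$ whose supports shrink to the identity, and put $A_\eps:=\int\tau^*A\,d\rho_\eps(\tau)$. This smoothing commutes with $d$ and $dd^c$, fixes the powers of $\omega$, and preserves positivity and mass. By \eqref{rotate}, $\int A_\eps\wedge B_\eps\to\int A\wedge B$. It follows that Stokes' formula for $dd^c$ holds for two $L^1$ forms, smooth outside $I_L^+$ and $I_L^-$ respectively, whose $dd^c$ are also $L^1$.

\section{Estimate of the quasi-potentials}\label{potentials}

From now on, wedge products are pointwise products of forms defined almost everywhere. Fix $n,m\geq0$ and $L>\max(n,m)$, and define
\begin{align*}
R^+&:=(S_L^+)^s,& U^+&:=g_L^+\sum_{i=0}^{s-1}(S_L^+)^i\wedge\omega^{s-1-i},& P^+&:=(f^n)^*\omega\wedge R^+,\\
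R^-&:=(S_L^-)^r,& U^-&:=g_L^-\sum_{i=0}^{r-1}(S_L^-)^i\wedge\omega^{r-1-i},& P^-&:=(f^{-m})^*\omega\wedge R^-.
\end{align*}
The forms with sign $\pm$ are smooth outside $I_L^\pm$. By \eqref{K} and Lemma \ref{disjoint}, $R^\pm$ and $U^\pm$ have $L^1$ coefficients and, as currents,
\[
R^+=\omega^s+dd^cU^+,\qquad R^-=\omega^r+dd^cU^-,\qquad U^\pm\leq0 .
\]
The form $P^+$ is the pull-back of $d^{-sL}\omega\otimes\omega^s$ by $x\mapsto(f^n(x),f^L(x))$. By (a), it is a positive closed form with $L^1$ coefficients, and so is $P^-$. We put
\[
e^+:=\int-U^-\wedge P^+,\qquad e^-:=\int-U^+\wedge P^-.
\]

\begin{proposition}\label{key}
We have $\|P^+\|=\delta^{-n}$, $\|P^-\|=d^{-m}$ and
\[
e^+\leq C\delta^{-n/2},\qquad e^-\leq Cd^{-m/2}.
\]
If $f$ is regular and $L$ is large enough in terms of $n$ and $m$, then $e^+\leq C\delta^{-n}$ and $e^-\leq Cd^{-m}$.
\end{proposition}

\begin{proof}
As $f$ and $f^{-1}$ play symmetric roles, we only treat $P^+$ and $e^+$.

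\medskip
\noindent\emph{Step 1.} We change variables by $f^{-n}$, which is a biholomorphism between two Zariski open sets. Put
\[
g:=g^-_{L+n},\qquad S:=S^-_{L+n},\qquad w:=g_n^--g=\sum_{j=n}^{L+n-1}\delta^{-j}|u^-|\circ f^{-j}\geq0,
\]
\[
Q:=\sum_{i=0}^{r-1}S^i\wedge(S_n^-)^{r-1-i},\qquad M:=(S^+_{L-n})^s\wedge Q.
\]
The form $M$ is positive and closed, of bidegree $(k-1,k-1)$ and of mass $r$. Almost everywhere, we have
\[
(f^{-n})^*S_j^-=\delta^nS^-_{j+n},\qquad (f^{-n})^*S_L^+=d^{-n}S^+_{L-n},\qquad g_L^-\circ f^{-n}=-\delta^nw.
\]
Since $d^s=\delta^r$, this gives
\[
\|P^+\|=d^{-sn}\delta^{(r-1)n}\int\omega\wedge(S^+_{L-n})^s\wedge(S_n^-)^{r-1}=\delta^{-n},
\]
and also $(f^{-n})^*(-U^-\wedge R^+)=wM$. Hence, using \eqref{K},
\begin{equation}\label{change}
e^+=\int w\,\omega\wedge M,\qquad \int w\,S\wedge M=\delta^{-n}\int-U^-\wedge R^+\wedge S_L^-\leq rK\delta^{-n}.
\end{equation}

\noindent\emph{Step 2.} We compare the integrals of $w$ against $\omega\wedge M$ and $S\wedge M$. Let
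\[
E(a,b):=-\int a\,dd^cb\wedge M .
\]
On smooth functions, $E(a,b)=\int da\wedge d^cb\wedge M$ is symmetric and positive semi-definite. This remains true on the linear span of $g$ and $g_n^-$: take smooth $\omega$-psh functions decreasing to them, and use the continuity of \eqref{cont}. As $w\geq0$ and $g\leq0$, we get from \eqref{change} and \eqref{K}
\[
E(w,w)=\int w\,(S-S_n^-)\wedge M\leq rK\delta^{-n},\qquad E(g,g)=\int-g\,(S-\omega)\wedge M\leq rK.
\]
Now $\omega=S-dd^cg$, so the Cauchy--Schwarz inequality yields
\[
e^+=\int w\,S\wedge M+E(w,g)\leq rK\delta^{-n}+rK\delta^{-n/2}.
\]

\noindent\emph{Step 2$'$.} Suppose that $f$ is regular. As in \cite{DS1}, we trade $\omega^s$ for $\Theta^-$. Write $\omega^s=\Theta^-+dd^c\beta$ with $\beta$ smooth and real. Let $l:=L-n$, $\Theta_l:=d^{-sl}(f^l)^*\Theta^-$ and $\beta_l:=d^{-sl}(f^l)^*\beta$. By (a), and since $\Theta^-\leq C\omega^s$ and $\pm\beta\leq C\omega^{s-1}$,
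\[
(S_l^+)^s=\Theta_l+dd^c\beta_l,\qquad \Theta_l\leq C(S_l^+)^s,\qquad\pm\beta_l\leq Cd^{-l}(S_l^+)^{s-1}.
\]
The forms $\beta_l$ and $wQ$ are smooth outside $I^+_{2L}$ and $I^-_{2L}$ respectively, and $dd^c(wQ)=(S_n^-)^r-S^r$. So \eqref{change} and (b) give
\[
e^+=\int w\,Q\wedge\omega\wedge\Theta_l+\int\big((S_n^-)^r-S^r\big)\wedge\omega\wedge\beta_l .
\]
By \eqref{regular}, $\Theta_l$ vanishes almost everywhere outside $f^{-l}(Z^-)\subset Z^-$. On $Z^-$, the functions $u^-\circ f^{-j}$ are bounded uniformly in $j$, so $w\leq C\delta^{-n}$ there. Thus the first integral is at most $C\delta^{-n}\|M\|$. The second one is at most $2Cd^{-l}$, which is less than $\delta^{-n}$ for $L$ large.
\end{proof}

\section{Decay of correlations}\label{decay}

Let $\theta:=\delta^{-n/2}+d^{-m/2}$ in the generic case, and $\theta:=\delta^{-n}+d^{-m}$ in the regular case.

\begin{proposition}\label{joint}
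For all $n,m\geq0$ and every smooth function $\Phi$ on $(\P^k)^2$,
\[
\Big|\int\Phi\big(f^n(x),f^{-m}(x)\big)\,d\mu(x)-\int\Phi\,d(\mu\otimes\mu)\Big|\leq C\,\theta\,\|\Phi\|_{C^2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Take $L$ large and keep the notation of Section \ref{potentials}. Define
\[
h(x,y):=\Phi\big(f^n(x),f^{-m}(y)\big),\qquad W:=h\;R^+\otimes R^-.
\]
The form $W$ is the pull-back of the smooth form $d^{-2sL}\Phi(z_1,z_2)\,\omega^s(z_3)\wedge\omega^r(z_4)$ on $(\P^k)^4$ by the rational map
\[
(x,y)\mapsto\big(f^n(x),f^{-m}(y),f^L(x),f^{-L}(y)\big).
\]
We have $\pm dd^c\Phi\leq\kappa\,(\omega(z_1)+\omega(z_2))$ with $\kappa=C\|\Phi\|_{C^2}$. Therefore, by (a),
\[
\pm dd^cW\leq\kappa\,\big(P^+\otimes R^-+R^+\otimes P^-\big)
\]
as currents on $(\P^k)^2$. We apply the smoothing (b) in each of the two variables. The smooth form $W_\eps:=\iint(\tau,\tau')^*W\,d\rho_\eps(\tau)\,d\rho_\eps(\tau')$ satisfies
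\begin{equation}\label{ddc}
\pm dd^cW_\eps\leq\kappa\,\big(P_\eps^+\otimes R_\eps^-+R_\eps^+\otimes P_\eps^-\big).
\end{equation}

\noindent\emph{Step 2.} Let $\Omega:=\sum_{i=0}^k\omega^i\otimes\omega^{k-i}$. By a result of Bost, Gillet and Soul\'e, there is a negative $(k-1,k-1)$-current $V$ on $(\P^k)^2$ such that
\[
dd^cV=[\Delta]-\Omega
\]
(\cite[Proposition 6.2.3]{BGS}, see also \cite[Section 2.3]{DS3}). After averaging, we may assume that $V$ is invariant under $(\tau,\tau)$ for every $\tau\in\mathrm U(k+1)$. By \eqref{ddc},
\begin{equation}\label{diag}
\Big|\int_\Delta W_\eps-\int W_\eps\wedge\Omega\Big|=|\langle V,dd^cW_\eps\rangle|\leq\kappa\,\big\langle-V,\,P_\eps^+\otimes R_\eps^-+R_\eps^+\otimes P_\eps^-\big\rangle .
\end{equation}
Since $P^+_\eps$ is closed, $P_\eps^+\otimes R_\eps^-=P_\eps^+\otimes\omega^r+dd^c(P_\eps^+\otimes U_\eps^-)$. The mean of $\tau^*P_\eps^+$ for the Haar measure is an invariant form, so it equals $\|P^+\|\,\omega^{s+1}$. The invariance of $V$ then gives
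\[
\langle-V,P_\eps^+\otimes\omega^r\rangle=\|P^+\|\,\langle-V,\omega^{s+1}\otimes\omega^r\rangle\leq C\|P^+\|.
\]
Next, as $U_\eps^-$ is negative,
\begin{align*}
\langle-V,dd^c(P_\eps^+\otimes U_\eps^-)\rangle&=\int-U_\eps^-\wedge P_\eps^++\|P^+\|\int U_\eps^-\wedge\omega^{s+1}\\
&\leq\int-U_\eps^-\wedge P_\eps^+,
\end{align*}
and the last integral tends to $e^+$ by (b). The term $R_\eps^+\otimes P_\eps^-$ is handled in the same way. By Proposition \ref{key}, the upper limit of the right-hand side of \eqref{diag} as $\eps\to0$ is at most $C\kappa\theta$.

We turn to the left-hand side. The form $\Omega$ is invariant under all $(\tau,\tau')$, and for bidegree reasons only its term $\omega^r\otimes\omega^s$ contributes. Hence
\[
\int W_\eps\wedge\Omega=\int W\wedge\Omega=\int\Phi\,d(\nu_L^+\otimes\nu_L^-),
\]
where $\nu_L^+:=(f^n)_*(R^+\wedge\omega^r)$ and $\nu_L^-:=(f^{-m})_*(R^-\wedge\omega^s)$ are probability measures that do not depend on $\Phi$. The integral $\int_\Delta W_\eps$ is the mean, for $\rho_\eps\otimes\rho_\eps$, of
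\[
\int_{\P^k} h(\tau x,\tau'x)\;\tau^*R^+\wedge\tau'^*R^- .
\]
The function $h$ is bounded, and it is continuous at $(x,x)$ for almost every $x$. By \eqref{rotate} and dominated convergence, $\int_\Delta W_\eps\to\int h(x,x)\,d\mu_L(x)$. We have proved that
\begin{equation}\label{levelL}
\Big|\int h(x,x)\,d\mu_L(x)-\int\Phi\,d(\nu_L^+\otimes\nu_L^-)\Big|\leq C\,\theta\,\|\Phi\|_{C^2}.
\end{equation}

\noindent\emph{Step 3.} Let $L\to\infty$ along a subsequence for which $\nu_L^\pm$ converge weakly to probability measures $\nu^\pm$. The function $h(x,x)$ is bounded, and it is continuous outside a proper analytic set, which $\mu$ does not charge. So \eqref{limit} and \eqref{levelL} give
\begin{equation}\label{product}
\Big|\int\Phi\big(f^n(x),f^{-m}(x)\big)\,d\mu(x)-\int\Phi\,d(\nu^+\otimes\nu^-)\Big|\leq C\,\theta\,\|\Phi\|_{C^2}.
\end{equation}
Apply this to functions of only one of the two variables. Since $\mu$ is invariant, we obtain $|\mu(\varphi)-\nu^\pm(\varphi)|\leq C\theta\|\varphi\|_{C^2}$ for every smooth $\varphi$ on $\P^k$. By Fubini's theorem and the identity
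\[
\mu\otimes\mu-\nu^+\otimes\nu^-=(\mu-\nu^+)\otimes\mu+\nu^+\otimes(\mu-\nu^-),
\]
we can replace $\nu^+\otimes\nu^-$ by $\mu\otimes\mu$ in \eqref{product}, at the cost of a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n:=\lfloor rN/k\rfloor$ and $m:=N-n\geq sN/k$. As $\delta^r=d^s$, we have $\delta^{-n}\leq\delta\,d^{-sN/k}$ and $d^{-m}\leq d^{-sN/k}$. Thus $\theta\leq Ct^2$, where $t:=d^{-sN/(4k)}$ in the generic case and $t:=d^{-sN/(2k)}$ in the regular case. Consider the linear form
\[
\Lambda(\Phi):=\int\Phi\big(f^N(x),x\big)\,d\mu(x)-\int\Phi\,d(\mu\otimes\mu).
\]
We have $|\Lambda(\Phi)|\leq2\|\Phi\|_{C^0}$ for continuous $\Phi$. For smooth $\Phi$, Proposition \ref{joint} and the invariance of $\mu$ give $|\Lambda(\Phi)|\leq Ct^2\|\Phi\|_{C^2}$.

We conclude by interpolation, as in \cite{DS2}, but on $(\P^k)^2$. Let $\Phi(x,y):=\varphi(x)\psi(y)$, and let $C_\alpha$ denote constants depending only on $f$ and $\alpha$. Then $\|\Phi\|_{C^\alpha}\leq C_\alpha\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}$. A partition of unity and a convolution with an even kernel at scale $t$ provide a smooth function $\Phi_t$ with
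\[
\|\Phi-\Phi_t\|_{C^0}\leq C_\alpha t^\alpha\|\Phi\|_{C^\alpha},\qquad\|\Phi_t\|_{C^2}\leq C_\alpha t^{\alpha-2}\|\Phi\|_{C^\alpha}.
\]
Therefore
\[
\big|\mu(\varphi\circ f^N\cdot\psi)-\mu(\varphi)\mu(\psi)\big|\leq|\Lambda(\Phi-\Phi_t)|+|\Lambda(\Phi_t)|\leq C_\alpha\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}\,t^\alpha,
\]
which is the required bound in both cases.
\end{proof}

\end{document}
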